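# Polyhedra That Have No Linear-Size CSG Formula

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by solid modeling, we consider the problem of defining a polyhedron by unions and intersections of the half-spaces that support its faces. In the plane one literal per edge suffices, and Dobkin, Guibas, Hershberger and Snoeyink asked whether $O(n)$ literals suffice for a polyhedron with $n$ faces. We show that they do not: some polyhedra with $n$ triangular faces require $\Omega(n^{5/4}/\log^{9/4}n)$ literals. If faces may have many sides, we show that $\Omega(n^2/\log n)$ literals can be necessary even when complements and arbitrary half-spaces are allowed.

## 1 Introduction

*Solid modeling* systems describe a body in two main ways. A boundary representation lists its faces, while a *constructive solid geometry* (CSG) representation builds it from primitives by Boolean operations. In this paper we study how much longer a description must become when the first form is converted to the second.

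By a *polyhedron* $P$ we mean a compact connected solid in $\mathbb R^3$ whose boundary is a 2-manifold, of any genus, made of finitely many connected polygonal faces. Each face has a *natural half-space*, which is bounded by the plane of the face and lies on the side that $P$ occupies next to that face. We view a half-space as a Boolean predicate on points.

A *natural formula* is built from natural half-spaces with AND and OR. It *defines* $P$ if it is true inside $P$ and false outside, where points on the planes of faces or literals are disregarded. Its *size* is its number of literals, counted with repetition. Stated geometrically, then, the problem is to determine how often the faces of $P$ must be repeated in a formula that defines $P$.

### 1.1 Related Prior Work

Peterson [11] showed that every simple polygon has a natural formula that uses each edge once, and Dobkin *et al.* [6] gave an $O(n\log n)$-time algorithm for finding one. They also found a polyhedron for which some face must be repeated, and they asked whether $O(n)$ literals always suffice in three dimensions. Paterson and Yao [10] used binary space partitions to reduce the upper bound from $O(n^3)$ to $O(n^2)$. Formulas obtained in this way use both sides of a face plane.

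Quadratic lower bounds are known for formulas of restricted two-level shape; see Chazelle [2] and Dey [5]. These do not carry over to deeper formulas. For example, Chazelle's polyhedron is a box with notches removed, so it has a formula of linear size. We know of no earlier superlinear lower bound for formulas of unrestricted shape.

Our approach comes from the sculpture garden problem of Eppstein, Goodrich and Sitchinava [7], who define polygons by monotone formulas over angular guards. They analyze a placement by taking one point inside and one point outside and asking which guards distinguish them. Christ *et al.* [4] obtained stronger bounds for this problem, and Christ and Hoffmann [3] studied it for orthogonal polyhedra. Those papers count distinct guards. We use the same witness pairs to count *repetitions*. We also borrow the centroid decomposition that [7] applies to a triangulation, and we apply it to the formula itself.

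Several other ingredients are standard. Following a witness pair down a formula is the method of Karchmer and Wigderson [8], and adding bounds over disjoint sets of variables goes back to Nechiporuk [9]. Our random shifts are a variant of random graph coverings [1]. Two crossing families of long edges appear in [2], and replacing an object by many near copies is familiar from lower bounds for plane partitions [13].

### 1.2 Our Results

We show the following:

1. There are polyhedra with at most $n$ triangular faces for which every natural formula has size $\Omega(n^{5/4}/\log^{9/4}n)$. This answers the question of Dobkin *et al.* in the negative for the kind of formula used in their planar theorem.
2. The bound remains superlinear if the genus is only allowed to grow arbitrarily slowly, and it remains valid if no two faces are coplanar.
3. Complements can shorten the CSG formula of a polyhedron by a factor of $n^{1/4-o(1)}$.
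4. There are polyhedra with at most $n$ non-convex faces that require $\Omega(n^2/\log n)$ literals, even with complements and arbitrary half-spaces.

We do not settle the variant in which complements are allowed and the faces must also be triangles.

Throughout, $[k]=\{1,\dots,k\}$, and $\log$ has base 2.

## 2 Natural Half-Spaces and Ladders

A half-space *separates $p$ from $q$* if it contains $p$ and not $q$. The order of the two points matters. All the points we test lie on no face plane.

**Lemma 1.** *If $p$ is inside $P$ and $q$ is outside, then some natural half-space separates $p$ from $q$. Consequently, every polyhedron has a natural formula.*

*Proof.* Move $p$ and $q$ slightly, without crossing a face plane, so that the segment from $p$ to $q$ misses every edge. This segment leaves $P$ through a face, whose natural half-space separates $p$ from $q$.

Now, for each cell of the arrangement of face planes that lies inside $P$, intersect the natural half-spaces that contain it. The union of these intersections defines $P$. ∎

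A *ladder* of length $m$ consists of points $p_1,\dots,p_m$ inside $P$, points $q_1,\dots,q_m$ outside $P$, and distinct natural half-spaces $a_1,\dots,a_m,b_1,\dots,b_m$ with the following property:

> The only natural half-space that separates $p_r$ from $q_s$ is $a_r$ if $r\le s$, and is $b_s$ if $r>s$.

The pairs $\{a_r,b_r\}$ are the *rungs* of the ladder. A formula *respects* the ladder if it is true at every $p_r$ and false at every $q_s$. One such formula is
$$a_1\vee(b_1\wedge(a_2\vee(b_2\wedge\cdots))),$$
in which the two members of each rung are neighbors. The next lemma shows that every formula respecting the ladder has a weak form of this property. We regard a formula as a rooted binary tree whose leaves are labeled by half-spaces.

**Lemma 2.** *Let $F$ be a natural formula that respects a ladder of length $m$. Suppose that after $c$ edges of $F$ are deleted, no component contains both members of any rung. Then $m\le 8c+4$.*

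*Proof.* For each pair $(r,s)$, walk down from the root. At an OR node, move to the leftmost child that is true at $p_r$. At an AND node, move to the leftmost child that is false at $q_s$. Every node visited is true at $p_r$ and false at $q_s$. So the walk ends at a leaf labeled $a_r$ if $r\le s$, and at a leaf labeled $b_s$ otherwise. Since each step depends on only one of the two indices, we have:

> (∗) If the walks $(r,s)$ and $(r',s')$ both visit a node, then so does the walk $(r,s')$.

Mark the root and the lower endpoints of the deleted edges, and then mark all lowest common ancestors of marked nodes. At most $2c+1$ nodes are marked.

We partition the leaves into groups. A marked leaf is a group by itself. For each unmarked child $y$ of a marked node, the leaves reachable from $y$ by descending through unmarked nodes form a group. There are at most $4c+2$ groups, and each lies in one component. It therefore suffices to show that at most two of the walks $(r,r)$ end in any one group.

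This is clear for a marked leaf, so consider the group $G$ of a node $y$. If $y$ has marked descendants, then one of them, $x$, is an ancestor of all the others. A walk that visits $y$ ends outside $G$ exactly when $x$ exists and the walk visits it.

Suppose that the walks $(r,r)$, $(r',r')$ and $(r'',r'')$ end in $G$, where $r<r'<r''$. Then $G$ contains the labels $a_r$ and $a_{r'}$, so it contains neither $b_r$ nor $b_{r'}$. By (∗), the walks $(r',r)$ and $(r'',r')$ visit $y$. They end at leaves labeled $b_r$ and $b_{r'}$, so both visit $x$. By (∗) again, the walk $(r',r')$ visits $x$, which is a contradiction. ∎

## 3 A Lower Bound for Overlapping Ladders

In this section we show that no short formula can respect many ladders that pair the same half-spaces in different ways.

Let $g$ be a large integer and let $m=g^2$. Consider the $N=3gm$ symbols
$$a_{i,r}\quad(i\in[g],\ r\in[m]),\qquad b_{j,s}\quad(j\in[g],\ s\in[2m]).$$
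Suppose we are given a *shift* $\tau_{ij}\in[m]$ for each $i,j\in[g]$. For a set $S$ of symbols, let $\nu(S)$ be the number of pairs $(i,j)$ such that $S$ contains both $a_{i,r}$ and $b_{j,r+\tau_{ij}}$ for some $r$.

**Lemma 3.** *The shifts can be chosen so that $\nu(S)\le 2|S|\log N$ for every $S$.*

*Proof.* If $|S|\ge m$, then $\nu(S)\le g^2\le |S|$ for any shifts.

Choose the shifts independently and uniformly, and fix a set $S$ of size $\sigma$ with $1\le\sigma<m$. Then $\nu(S)$ is a sum of independent indicator variables, one for each $(i,j)$. Two given symbols $a_{i,r}$ and $b_{j,s}$ satisfy $s=r+\tau_{ij}$ with probability at most $1/m$. Hence $\mathbf E\,\nu(S)\le\sigma^2/m\le\sigma$, and by independence $\mathbf E\,2^{\nu(S)}\le \exp(\sigma)\le 3^\sigma$.

By Markov's inequality, $S$ violates the claim with probability at most $3^\sigma N^{-2\sigma}$. There are at most $N^\sigma$ sets of size $\sigma$, and $\sum_{\sigma\ge1}(3/N)^\sigma<1$. ∎

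We fix such shifts from now on.

**Lemma 4.** *Suppose that the symbols stand for distinct natural half-spaces of $P$, and that for each $(i,j)$ there is a ladder of length $m$ with $a_r=a_{i,r}$ and $b_r=b_{j,r+\tau_{ij}}$. Then every natural formula that respects these ladders has $\Omega(g^4/\log^2g)$ leaves labeled by the symbols.*

*Proof.* Let $L$ be the number of such leaves. We may assume that $L\le g^4$. The *weight* of a connected part of the formula is the number of these leaves in it.

A part of weight $\omega\ge2$ can be split, by deleting one edge, into two parts of weight at most $2\omega/3$. To find the edge, descend from the top of the part, always to the heavier child, until the weight below is first at most $2\omega/3$. That weight is then more than $\omega/3$.

Split recursively until every part has weight one. This gives a hierarchy with $O(\log g)$ levels, in which the parts on each level are disjoint. Let $S_C$ be the set of symbols that occur in a part $C$. Summing Lemma 3 over the parts of all levels gives
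$$\sum_C\nu(S_C)=O(L\log^2 g).$$

Now fix $(i,j)$, and call a part *active* if it contains a rung of ladder $(i,j)$. An active part has weight at least two, so it is split, and its ancestors in the hierarchy are active too. If we make only the splits of the active parts, then no resulting component contains a rung. By Lemma 2, there are at least $(m-4)/8$ active parts.

Each part $C$ is active for exactly $\nu(S_C)$ pairs $(i,j)$. Thus $\sum_C\nu(S_C)\ge g^2(m-4)/8$, and the lemma follows. ∎

## 4 Polyhedra that Require More than $O(n)$ Literals

We now realize these ladders in a polyhedron that resembles a road network. It has $g$ high *avenues* that pass over $g$ low *streets*. The half-spaces $a_{i,r}$ belong to long narrow faces on top of avenue $i$, and the $b_{j,s}$ belong to such faces on street $j$. At each crossing, a thin diagonal wall carries one ladder, and the direction of the wall determines the shift.

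A flat underside of an avenue would separate all the witness pairs at once. We therefore corrugate the underside so that its planes miss them.

### 4.1 Avenues and Streets

Put
$$\rho=m^2,\qquad E=4m+2,\qquad w=\rho^E,\qquad H=2\ln w.$$
Since $H=\Theta(m\log m)$ and $g$ is large, we have $\rho\ge20H$. The tangent to the convex curve $H-\ln u$ at $u=\theta$ is
$$\ell_\theta(u)=H+1-\ln\theta-u/\theta .$$

For each integer $e$ with $0\le e\le E+1$, call the interval $[\rho^e,2\rho^e]$ *lane $e$*. Given an integer $t\ge0$, define
$$\theta_{e,k}=\rho^e\Big(1+\frac{k}{t+1}\Big)\quad(0\le k\le t+1),\qquad M_e(u)=\max_k\ \ell_{\theta_{e,k}}(u).$$
The tangents with $k=0$ and $k=t+1$ are *outer*, and they do not depend on $t$. The others are *inner*. By convexity, an inner tangent attains the maximum only in the interior of its lane. On each side of the lane, $M_e$ equals an outer tangent.

**Lemma 5.** *Let $\theta$ lie in lane $e$, and let $u\ge1$.*

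- (a) *$\ell_\theta(u)\le H-\ln u\le H$, and the first inequality is strict unless $u=\theta$.*
- (b) *If $u\le3\rho^e$, then $\ell_\theta(u)>H/3$.*
- (c) *If $u\ge\rho^{e+1}/2$, then $\ell_\theta(u)<-2H$.*
- (d) *If $\rho^e/2\le u\le3\rho^e$, then $M_e(u)>M_{e'}(u)$ for all $e'\ne e$.*

*Proof.* Part (a) is strict convexity. In (b), we have $\ell_\theta(u)\ge H/2-\ln(2\rho)-2>H/3$. In (c), we have $\ell_\theta(u)\le H+1-\rho/4<-2H$. For $e'<e$, part (d) follows from (b) and (c). For $e'>e$,
$$M_{e'}(u)\le H+1-(e+1)\ln\rho<H-2-e\ln\rho\le M_e(u).\qquad∎$$

Define two profiles on $[1,w]$ by
$$f=\max_{e\text{ even}}M_e,\qquad h=-\max_{e\text{ odd}}M_e .$$
By Lemma 5, $H/3<f\le H$ and $-H\le h<-H/3$.

Let $\Lambda$ be sufficiently large in terms of the other parameters. For $i,j\in[g]$, we use the local coordinates $u=x-i\Lambda$ and $v=y-j\Lambda^2$. Away from the crossings, the solid consists of
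$$\text{avenue } i:\quad 1\le u\le w,\quad 0\le y\le(g+1)\Lambda^2,\quad -2H\le z\le f(u),$$
$$\text{street } j:\quad 1\le v\le w,\quad 0\le x\le(g+1)\Lambda,\quad -2H\le z\le h(v).$$
The *lanes of an avenue* are the strips where $u$ is in an even lane. The *lanes of a street* are those where $v$ is in an odd lane.

### 4.2 Crossings

*Crossing $(i,j)$* is the square $1\le u,v\le w$. Write $\tau=\tau_{ij}$ and put
$$d=\rho^{-2\tau}v-u .$$
The *slot* is the part of the square where $|d|\le1/2$. It joins the side $u=1$ to the side $v=w$, and it avoids the corners.

Let $K=E+1-2\tau$, which is odd. For $0\le e\le K$, let $\varphi_e=M_e(u)$ if $e$ is even, and let $\varphi_e=-M_{e+2\tau}(v)$ if $e$ is odd. The height of the wall is the continuous function
$$W=\max\big(\varphi_0,\min\big(\varphi_1,\max(\varphi_2,\dots,\max(\varphi_{K-1},\varphi_K)\dots)\big)\big).$$

The *ceiling* $c(d)$ is defined for $|d|\ge1/2$. It takes the value $(-1)^lH/4$ at $|d|=\frac12(3/2)^l$, for $l=0,1,2,\dots$, and it is linear in between. Each linear piece has nonzero slope and, when extended to $d=0$, has height $\pm5H/4$. Since $|d|\le w$ on the square, only $O(\log w)=O(m\log m)$ pieces occur.

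Over the crossing, the solid is

- $\{-2H\le z\le W\}$ in the slot, and
- $\{-2H\le z\le h(v)\}\cup\{c(d)\le z\le f(u)\}$ outside the slot.

Let $P_t$ be the closure of the whole solid.

To describe the wall, we divide the slot into two kinds of regions. *Landing $e$* is where $\frac23\rho^e\le u\le\frac52\rho^e$, and *ramp $e$* is the part between landings $e$ and $e+1$. The slot begins on landing $0$ and ends on landing $K-1$. Since $|d|\le 1/2$, the slot meets the lanes of the avenue only in even landings, and it meets the lanes of the street only in odd landings.

**Lemma 6.** *We have $W=f(u)$ on even landings and $W=h(v)$ on odd landings. On ramp $e$, the function $W$ is the maximum (for even $e$) or the minimum (for odd $e$) of $\varphi_e$ and $\varphi_{e+1}$, each of which is given there by one outer tangent. Everywhere in the slot, $|W|\le H$.*

*Proof.* Let $\psi_e=(-1)^e\varphi_e$. In the slot, Lemma 5 gives

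- $\psi_e\le H$ everywhere,
- $\psi_e>H/3$ if $u\le\frac52\rho^e$, and
- $\psi_e<-2H$ if $u\ge\frac23\rho^{e+1}$.

Let $W_e$ be the subexpression of $W$ that starts at $\varphi_e$. Then $(-1)^eW_e\ge\psi_e$. So if $u\le\frac52\rho^e$ and $e<K$, then $(-1)^eW_{e+1}<0<\psi_e$, and hence $W_e=\varphi_e$.

It follows that $W_e=\varphi_e$ on landing $e$. On ramp $e$ we have $W_{e+1}=\varphi_{e+1}$, so $W_e$ is the stated maximum or minimum. In both cases $|W_e|\le H$. Each earlier term is either below $-2H$ and enters a maximum, or above $2H$ and enters a minimum. Thus $W=W_e$.

On a landing, Lemma 5(d) identifies $\varphi_e$ with $f$ or $h$. A ramp meets no lane, so only outer tangents occur on it. ∎

**Lemma 7.** *The solid $P_t$ is a polyhedron of genus $O(g^4\log g)$, and its boundary can be divided into $O(g^4\log g+g^3t)$ triangles.*

*Proof.* The solid is connected, because the parts above the ceilings are attached to the avenues and everything else stands on the connected floor $z=-2H$.

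We next check that the boundary is a manifold. Over the interior of each region in the construction, the boundary consists of disjoint graphs of continuous functions. Along the borders between regions, these graphs are joined by vertical faces. Such a joint can fail to be a manifold in only two ways.

1. *Solid and empty sectors alternate around a vertical line.* This requires four regions, so it could happen only at a corner of a crossing. There the avenue is solid at every height where the crossing is, and the crossing is solid at every height where the street is. Hence the solid sectors are consecutive.
2. *An upper surface meets a lower surface.* This happens only where $W$ passes the height of the ceiling on a side of the slot. The ceiling is level along that side, while $W$ is linear with nonzero slope near the meeting point, since its creases have $|z|>H/3$. Locally the solid consists of two wedges glued along a planar sector, so its boundary is a disk.

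To count edges, first let $t=0$. Over one crossing, the graphs of $f$, $h$ and $W$ have $O(m)$ pieces and the ceiling has $O(m\log m)$ pieces. Within each graph, the creases are disjoint. The vertical faces stand on the four sides of the square and the two sides of the slot. On each side they are bounded by a constant number of graphs of piecewise linear functions of one variable, and the overlay of these graphs has linear size. So a crossing contributes $O(m\log m)$ edges. Each of the $O(g^2)$ remaining stretches of road contributes $O(m)$ edges. Therefore $P_0$ has $O(g^4\log g)$ edges, which also bounds its genus.

By Lemma 6, the graph of $f$ over a lane of an avenue is an uninterrupted part of the boundary from one end of the avenue to the other. The same holds for the graph of $h$ over a lane of a street. Inner tangents occur nowhere else. So passing from $P_0$ to $P_t$ replaces each of $O(gm)$ straight creases by $t$ long rectangles. This adds $O(g^3t)$ edges and does not change the topology. Finally, triangulating the faces takes a number of triangles linear in the number of edges. ∎

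### 4.3 The Lower Bound

For each $k\in[t]$, the inner tangents supply the natural half-spaces
$$a^k_{i,r}=\{z\le\ell_{\theta_{2r,k}}(x-i\Lambda)\},\qquad b^k_{j,s}=\{z\le-\ell_{\theta_{2s+1,k}}(y-j\Lambda^2)\},$$
where $i,j\in[g]$, $r\in[m]$ and $s\in[2m]$. These half-spaces are all distinct.

**Lemma 8.** *For every $k\in[t]$ and $i,j\in[g]$, the polyhedron $P_t$ has a ladder of length $m$ with $a_r=a^k_{i,r}$ and $b_r=b^k_{j,r+\tau_{ij}}$.*

*Proof.* We place all the points over crossing $(i,j)$, in the plane $d=0$. For a small generic $\varepsilon>0$, let
$$p_r:\quad u=\theta_{2r,k},\qquad z=H-\ln u-\varepsilon,$$
$$q_s:\quad u=\theta_{2s+1,k},\qquad v=\theta_{2(s+\tau)+1,k},\qquad z=-H+\ln v+\varepsilon .$$
These points lie over the interior of the square, because $v\le2\rho^{4m+1}<w$. Their heights satisfy $0<z(p_r)<H$ and $-H<z(q_s)<0$. By Lemma 6, $p_r$ is just below the top of the wall and $q_s$ is just above it. So $p_r$ is inside $P_t$ and $q_s$ is outside.

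Each of the following face planes has all these points on one side.

1. *The floor, and the sides and ends of the roads.* This is immediate.
2. *The sides of this slot.* They are parallel to the plane $d=0$.
3. *The planes of this ceiling.* They meet the plane $d=0$ at height $\pm5H/4$.
4. *The tangent planes of other avenues and streets.* They have nonzero slopes that do not depend on $\Lambda$. So their heights over this crossing tend to $\pm\infty$ as $\Lambda\to\infty$.
5. *The slot and ceiling planes of another crossing $(i',j')$.* On our square, the coordinate $d'$ of that crossing equals
$$\rho^{-2\tau_{i'j'}}(j-j')\Lambda^2-(i-i')\Lambda+O(w),$$
which tends to $\pm\infty$. The planes in question are $d'=\pm1/2$ and $z=\gamma d'\pm5H/4$, where $\gamma\ne0$ does not depend on $\Lambda$.

Every remaining face lies in a tangent plane of avenue $i$ or street $j$ and has the solid below it. By Lemma 5(a), for small $\varepsilon$, the only half-space of the avenue that contains $p_r$ is $a_r$. Likewise, the only half-space of the street that omits $q_s$ is $b_s$. So only $a_r$ and $b_s$ can separate $p_r$ from $q_s$.

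If $r\le s$, then $v(p_r)<v(q_s)$, and Lemma 5(b) shows that $p_r\notin b_s$. If $r>s$, then $u(q_s)<u(p_r)$, and Lemma 5(b) shows that $q_s\in a_r$. In each case only the required half-space remains, and it separates the two points by Lemma 1. ∎

**Theorem 1.** *There is a constant $C$ such that, for all sufficiently large $g$ and all $n\ge Cg^4\log g$, some polyhedron of genus $O(g^4\log g)$ with at most $n$ triangular faces requires natural formulas of size $\Omega(ng/\log^2g)$. In particular, some polyhedra with at most $n$ triangular faces require size*
$$\Omega\big(n^{5/4}/\log^{9/4}n\big).$$
*These polyhedra can be chosen with no two faces coplanar.*

*Proof.* By Lemma 7, we can choose $t=\Theta(n/g^3)$ so that $P_t$ has at most $n$ triangles. A natural formula that defines $P_t$ respects all the ladders of Lemma 8. By Lemma 4, for each $k\in[t]$ it has $\Omega(g^4/\log^2g)$ leaves with labels of the form $a^k_{i,r}$ or $b^k_{j,s}$. These sets of labels are disjoint for different $k$. So the size of the formula is
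$$\Omega(tg^4/\log^2g)=\Omega(ng/\log^2g).$$
Taking $g=\Theta((n/\log n)^{1/4})$ gives the second bound.

For the last claim, perturb the vertices of the triangulation generically. If the perturbation is small enough, then the polyhedron and the half-space of each triangle classify the finitely many ladder points as before. Given a natural formula for the perturbed polyhedron, replace each literal by its unperturbed half-space. The result has the same size and respects all the ladders, which is all that Lemma 4 requires. ∎

Since $g$ may tend to infinity as slowly as we like, no bound on the genus that grows with $n$ can guarantee natural formulas of linear size.

## 5 Formulas with Complements

In this section we allow NOT operations as well. We first observe that they help.

**Theorem 2.** *The polyhedron $P_t$ is defined by a formula of size $O(g^4\log g+g^3t)$ in its natural half-spaces and their complements. Hence complements can reduce the formula size from $\Omega(n^{5/4}/\log^{9/4}n)$ to $O(n)$.*

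*Proof.* We first define $P_0$, dropping any tangents that play no role on $[1,w]$. Each stretch of road, each slot, and each of the two remaining parts of a crossing is cut out by $O(1)$ face planes. The conditions $z\le f$, $z\le h$ and $z\le W$ take $O(m)$ literals each, if we read max as OR and min as AND.

On either side of a slot, the region below the ceiling is the union of the wedges below its peaks, where a first or last peak may contribute a single half-space. So its complement takes $O(m\log m)$ literals. The total for $P_0$ is $O(g^4\log g)$.

To obtain $P_t$, add a sliver along each lane of each avenue. The sliver consists of the points between the ends of the avenue that lie above both outer tangents and below some inner tangent. Then subtract the corresponding sliver along each lane of each street. Each of these $O(g^3)$ slivers takes $O(t+1)$ literals. ∎

If the faces need not be triangles, then the linear bound fails for formulas of every kind. The proof is a counting argument in the manner of Riordan and Shannon [12].

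**Theorem 3.** *There are polyhedra with at most $n$ faces for which every Boolean formula over arbitrary half-spaces has size $\Omega(n^2/\log n)$.*

*Proof.* Let $T$ be a tetrahedron with rational vertices $v_1,\dots,v_4$ of strictly increasing height. Name its facets
$$F_1=v_1v_2v_4,\qquad F_2=v_2v_3v_4,\qquad F_3=v_1v_2v_3,\qquad F_4=v_1v_3v_4 .$$
Then $v_i$ is the highest or the lowest vertex of $F_i$. Project along the horizontal direction of $F_i$, which is rational. The image of $T$ is a triangle, in which $F_i$ is a side ending at the corner $v_i$.

Choose points $\alpha$ and $\gamma$ near this corner, with $\alpha$ on the side $F_i$ and $\gamma$ on the other side at $v_i$. Extend the segment $\alpha v_i$ slightly to a point $\beta$, and extend $\alpha\gamma$ slightly to a point $\delta$. Let *beam $i$* be the horizontal prism that projects to the triangle $\alpha\beta\delta$. For small enough triangles, the four beams occupy disjoint ranges of heights, and beam $i$ meets $T$ in a small corner at $v_i$.

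Adding $T$ to the beams creates no new face. Indeed, the exposed part of $F_i$ extends the face $\alpha\beta$ of beam $i$, while the face $\alpha\delta$ only receives a notch and stays connected.

Shrink this configuration and translate it to each point of the horizontal grid $[k]^2$. Since the four directions are rational, there are only $O(k)$ distinct beams. If the scale is small enough, they are disjoint, and each meets only the tetrahedra on its own line. Surround the grid by a thick vertical square tube whose inner corners avoid the beams, and end the beams on its inner walls.

For $S\subseteq[k]^2$, let $Q_S$ be the union of the tube, the beams, and the tetrahedra at the points of $S$. Each $Q_S$ is a polyhedron with $O(k)$ faces.

Suppose that every $Q_S$ has a formula of size at most $L$, and fix these formulas. Choose a generic point of $T$ outside the beams. Its $k^2$ translates are coplanar, and the $2^{k^2}$ formulas select different subsets of them. A half-space or its complement can select only $O(k^4)$ different subsets, and there are $2^{O(L)}$ AND/OR trees with at most $L$ leaves. Hence $2^{k^2}\le k^{O(L)}$, so $L=\Omega(k^2/\log k)$. Take $k=\Theta(n)$. ∎

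These polyhedra can have $\Theta(n^2)$ edges. Thus Theorem 3 is superlinear in the number of faces only, whereas Theorem 1 is superlinear in the size of the whole boundary representation.

## 6 Conclusion and Open Problems

We have shown that witness pairs, which were introduced to study which guards a polygon needs, also control how often the faces of a polyhedron must be repeated in a formula. In contrast with polygons, polyhedra can force a polynomial blow-up in the conversion from a boundary representation to a natural CSG formula. The following problems remain open:

1. Does every polyhedron with $n$ triangular faces have a formula of size $O(n)$ when complements are allowed?
2. Does every polyhedron of genus zero have a natural formula of linear size?
3. What is the correct exponent for natural formulas? In particular, can $5/4$ be raised to $2$?
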